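\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\LL}{\mathcal L}
\newcommand{\Tr}{\operatorname{Tr}}

\title{Recursive computation of the invariant measure of a L\'evy driven SDE: optimal range and optimal test functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the weighted empirical measures of exact or approximate Euler schemes with decreasing step for a L\'evy driven SDE, under a Lyapunov assumption of the type $AV^p\le-\alpha V^{p+a-1}$ at infinity. We prove that they are a.s.\ tight, with invariant weak limits, as soon as $p+a-1\ge0$, and that the convergence extends to every continuous $f=O(V^{p+a-1})$. The steps may decrease at any rate, provided their sum is infinite. The L\'evy measure only needs a moment of order $2p$, or a logarithmic moment if $p=0$. Earlier results required $p/s+a-1>0$ and $f=o(V^{p/s+a-1})$, with $s=2$, or with $s>1$ for special steps. We also show that neither our range of parameters nor our class of functions can be enlarged.
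\end{abstract}

\section{Introduction}

\subsection{Objectives and motivations}
Consider a stochastic differential equation (SDE) with generator $A$. To show that it has an invariant measure $\nu$ which integrates a function $G\ge1$, one usually exhibits a function $W$, tending to infinity, such that $AW\le-\alpha G$ outside a compact set \cite{MT}. To compute $\nu(f)$, one averages $f$ along a single path of an Euler scheme whose step decreases to $0$. Does this procedure reach all the continuous functions $f=O(G)$?

We prove that it does for L\'evy driven SDEs with polynomial or logarithmic Lyapunov functions, including in the borderline case $G=1$. We also prove that in general it reaches no function that grows faster, even when $\nu$ has compact support.

\subsection{The stochastic differential equation}
Let $(B_t)$ be an $l$-dimensional Brownian motion. Let $(Z_t)$ be an independent $\R^l$-valued L\'evy process with L\'evy measure $\pi$, whose generator at the origin is
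\[
\LL f=\int\bigl(f(y)-f(0)-\langle\nabla f(0),y\rangle\one_{|y|\le1}\bigr)\pi(dy).
\]
We study the equation in $\R^d$
\begin{equation}\label{sde}
dX_t=b(X_{t^-})\,dt+\sigma(X_{t^-})\,dB_t+\kappa(X_{t^-})\,dZ_t,
\end{equation}
where $b,\sigma,\kappa$ are continuous with at most linear growth. Its generator is
\[
A\phi(x)=\langle\nabla\phi,b\rangle(x)+\tfrac12\Tr(\sigma^*D^2\phi\,\sigma)(x)+\LL[\phi(x+\kappa(x)\,\cdot)].
\]
A probability is called \emph{invariant} if it is the marginal law of a stationary weak solution of \eqref{sde}. For locally Lipschitz coefficients this is invariance under the semigroup.

\subsection{Background on approximation of invariant measures}
The procedure is due to Lamberton and Pag\`es \cite{LP1,LP2} for Brownian diffusions. Panloup \cite{P} extended it to \eqref{sde}, and his paper is our starting point. He works with an essentially quadratic function $V$ and an assumption $(\mathrm S_{a,p,q})$ corresponding to $W=V^p$ and $G=V^{p+a-1}$. His Theorem~2 gives tightness when $p/2+a-1>0$. It gives convergence for $f=o(V^{p/2+a-1})$ when $\nu$ is unique and
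\begin{equation}\label{extra}
\kappa(x)=o(|x|),\qquad \Tr(\sigma\sigma^*)+\|\kappa\|^{2q}\le CV^{p/2+a-1}.
\end{equation}
His Theorem~3 replaces $p/2$ by $p/s$, with $s\in(1,2]$, under a summability condition on steps and weights. For steps $n^{-r_1}$ this condition forces $r_1\le2(1-1/s)$. Moreover, $s$ must stay away from $1$ when $p>1/2$ and $a<1$. For $p=1$, for instance, tightness is only obtained if $a>1/3$.

Pag\`es and Rey \cite{PR1,PR2} put the method in an abstract form, which covers other schemes, other Feller processes and exponential Lyapunov functions. In the polynomial case their test functions are again $o(V^{p/s+a-1})$, under a summability condition on the martingale increments of $V^{p/s}$. Other recent works deal with the law of the scheme at a given time \cite{BQ,CJXX}, with mean rates for occupation measures \cite{PP}, or with strong laws for bounded functions of inhomogeneous chains under a Doeblin condition \cite{LY}.

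\subsection{Difficulties induced by the critical exponent}
The exponent $s$ comes from Chow's martingale theorem. It is applied with a moment of order larger than $1$, whereas $V^p$ is merely integrable along the scheme. A drift inequality alone cannot remove $s$. Indeed, independent variables equal to $n\log n$ with probability $1/(n\log n)$, and to $1$ otherwise, have bounded means and unbounded averages. As in Kolmogorov's strong law, one has to use that the noise is dominated by a fixed integrable law.

For Markov chains, B\'enard and de Saxc\'e \cite{BS} proved that no mass escapes when the increments of a Lyapunov function are dominated by a fixed integrable variable with negative mean. Here the noise is multiplied by unbounded coefficients. A large value then makes a still larger one more likely, and the natural estimate is circular. We overcome this by bounding simultaneously a family of series which is stable when one goes back by one large jump (Proposition~\ref{slln}).

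Our truncation is Kolmogorov's. The monotonicity of the steps plays the same role as in the weighted strong law of Jamison, Orey and Pruitt \cite{JOP}. The slowly changing weights that we use resemble the frequency envelopes of Tao \cite{Tao}.

\subsection{Construction of the procedures}
Let $(\gamma_n)$ be positive and nonincreasing, with $\gamma_n\to0$ and $\Gamma_n=\sum_{k\le n}\gamma_k\to\infty$. Let $(U_n)$ be i.i.d.\ and centered in $\R^l$, with identity covariance. Let $(\bar Z_n)$ be independent variables, independent of $(U_n)$. Starting from a point $\bar X_0$, set
\[
\bar X_n=\bar X_{n-1}+\gamma_nb(\bar X_{n-1})+\sqrt{\gamma_n}\,\sigma(\bar X_{n-1})U_n+\kappa(\bar X_{n-1})\bar Z_n .
\]
Three choices of $\bar Z_n$ are made in \cite{P}. Given $u_n\downarrow0$ in $(0,1)$, let $Z^n$ be $Z$ deprived of its compensated jumps of size at most $u_n$, and let $T^n$ be its first jump time. Then $\bar Z_n$ has the law of
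\[
\text{(A)}\quad Z_{\gamma_n},\qquad\text{(B)}\quad Z^n_{\gamma_n},\qquad\text{(C)}\quad Z^n_{\gamma_n\wedge T^n}.
\]
The empirical measures are
\[
\bar\nu_n=\frac1{H_n}\sum_{k=1}^n\eta_k\delta_{\bar X_{k-1}},\qquad H_n=\sum_{k=1}^n\eta_k ,
\]
where the positive weights $\eta_k$ are always assumed to satisfy
\begin{equation}\label{weights}
H_n\to\infty,\qquad\sum_{k<n}\Gamma_k\Bigl(\frac{\eta_{k+1}}{\gamma_{k+1}}-\frac{\eta_k}{\gamma_k}\Bigr)_+=O(H_n).
\end{equation}
The second condition is automatic if $(\eta_n/\gamma_n)$ is nonincreasing, as in \cite{P}. It also allows $\eta_n=1$ when $\gamma_n=n^{-r_1}$ with $r_1<1$.

\subsection{Notations}
The constant $C$ may change at each occurrence. As in \cite{P}, an \emph{EQ-function} is a positive $\mathcal C^2$ function $V$, tending to infinity, with $|\nabla V|\le C\sqrt V$ and $D^2V$ bounded. Thus $\sqrt V$ is Lipschitz. After multiplying $V$ by a constant, we suppose $V\ge3$. We set $G=V^{p+a-1}$ and
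\[
W=V^p,\quad\ell_p(t)=t^{2p}\quad\text{if }p>0;\qquad\quad W=\log V,\quad\ell_0(t)=\log(1+t)\quad\text{if }p=0.
\]
In all cases $V^p\le W$, $|\nabla W|\le CV^{p-1/2}$ and $\|D^2W\|\le CV^{p-1}$. We write $Mz^{\otimes2}=z^*Mz$ and $\iota=\one_{p>1/2}$. A term multiplied by $\iota=0$ is understood to be absent. Finally, $\theta$ is a smooth function with $\one_{|y|\le1}\le\theta(y)\le\one_{|y|\le2}$.

\subsection{Organization of the paper}
Section~\ref{s2} contains the statements. Theorem~\ref{main} is proved in Section~\ref{s3} (uniform integrability) and Section~\ref{s4} (invariance of the limits). In Section~\ref{s5} we check its assumptions for the three schemes and compare them with those of \cite{P}. Section~\ref{s6} is devoted to counterexamples.

\section{Main results}\label{s2}
Let $a\in[0,1]$ and $p\ge0$. The moment assumption is
\[
(\mathrm H_p):\qquad\int_{|y|>1}\ell_p(|y|)\,\pi(dy)<\infty,\qquad\E|U_1|^{2(p\vee1)}<\infty .
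\]
The Hessian of an EQ-function may oscillate at scales that the scheme does not see. For $r>0$ we therefore denote by $A^{(r)}W(x)$ the expression $AW(x)$ in which the Brownian term is replaced by
\[
\tfrac12\,\E\Bigl[\sup_{|z|\le rV^{a/2}(x)}D^2W(x+z)(\sigma(x)U_1)^{\otimes2}\Bigr].
\]
For the usual functions $V$ this makes no difference, by Proposition~\ref{compare}(1).

\medskip\noindent\textbf{Assumption $(\mathrm L_{a,p})$.} There is an EQ-function $V$ with the following properties.
\begin{enumerate}
\item \emph{Growth control:} $|b|^2+\|\sigma\|^2\le CV^a$. If $p>0$, $(\|\kappa\|^2/V)^{p\wedge1}\le CV^{a-1}$. If $p=0$, $\|\kappa\|^2\le CV^{a'}$ for some $a'<1$.
\item \emph{Mean-reversion:} for some $r,\alpha>0$, $A^{(r)}W\le-\alpha G$ outside a compact set.
\end{enumerate}

The simulated jumps only have to satisfy three conditions.
\begin{enumerate}
\item[(Z1)] $\gamma_n^{-1}\E[f(\bar Z_n)-f(0)]\to\LL f$ for every $f\in\mathcal C_b^2(\R^l)$.
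\item[(Z2)] There is a finite measure $\pi^*$ on $(0,\infty)$ which integrates $\ell_p$ and satisfies $\PP(|\bar Z_n|>t)\le\gamma_n\pi^*((t,\infty))$ for all large $n$ and all $t\ge1$.
\item[(Z3)] If $p>1/2$, then $\sup_xV^{1/2-a}(x)\,|\kappa(x)(\E\bar Z_n-\gamma_n\E Z_1)|=o(\gamma_n)$.
\end{enumerate}

\begin{theorem}\label{main}
Let $p+a-1\ge0$. Assume $(\mathrm H_p)$, $(\mathrm L_{a,p})$ and \textup{(Z1)--(Z3)}. Then the following holds almost surely.
\begin{enumerate}
\item[\textup{(1)}] The sequence $(\bar\nu_n)$ is tight, and
\[
\lim_{R\to\infty}\limsup_{n\to\infty}\bar\nu_n\bigl(V^{p+a-1}\one_{|x|>R}\bigr)=0 .
\]
\item[\textup{(2)}] All the weak limits of $(\bar\nu_n)$ are invariant. If the invariant probability $\nu$ is unique, then $\nu(V^{p+a-1})<\infty$, and $\bar\nu_n(f)\to\nu(f)$ for every $\nu$-a.e.\ continuous Borel function $f$ with $|f|\le CV^{p+a-1}$.
\end{enumerate}
\end{theorem}

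When $V(x)=3+|x|^2$, $p+a-1>0$ and $\nu$ is unique, this is a.s.\ convergence in the Wasserstein distance of order $2(p+a-1)$. The next two propositions make the assumptions explicit.

\begin{prop}\label{schemes}
Under $(\mathrm H_p)$, Schemes \textup{(A)} and \textup{(B)} satisfy \textup{(Z1)--(Z3)}. So does Scheme \textup{(C)} if $\pi(|y|>u_n)\gamma_n\to0$, with the following proviso when $p>1/2$: either $|\kappa\,\E Z_1|\le CV^{a-1/2}$, or $\bar Z_n$ is shifted so as to have mean $\gamma_n\E Z_1$.
\end{prop}

The proviso holds without any shift if $\E Z_1=0$, or under $(\mathrm L_{1,p})$. It does not appear in \cite{P}, but it is needed there too (Section~\ref{s62}).

\begin{prop}\label{compare}
Let $p+a-1\ge0$ and assume $(\mathrm H_p)$.
\begin{enumerate}
\item[\textup{(1)}] Assume the growth control. Suppose that $\|\sigma\|^2=o(V^a)$, or that $V$ is $\mathcal C^3$ with $\|D^3V\|\le CV^{-a/2}$ (for instance, quadratic). Then mean-reversion holds if and only if $AW\le-\alpha G$ outside a compact set for some $\alpha>0$.
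\item[\textup{(2)}] Assume the growth control, $\|\sigma\|^2=o(V^a)$, and
\begin{equation}\label{negl}
p=0\quad\text{or}\quad(\|\kappa\|^2/V)^{p\wedge1}=o(V^{a-1}).
\end{equation}
Then mean-reversion holds if $\langle\nabla V,b+\iota\kappa\E Z_1\rangle\le-\alpha V^a$ outside a compact set for some $\alpha>0$.
\item[\textup{(3)}] If $p+a-1>0$, the assumptions $(\mathrm H^2_q)$ and $(\mathrm S_{a,p,q})$ of \cite{P} imply $(\mathrm L_{a,p})$.
\end{enumerate}
\end{prop}

Thus Theorem~\ref{main} gives Theorems~2 and~3 of \cite{P} with $s=1$ and with $O$ in place of $o$. It needs neither \eqref{extra} nor a summability condition on the steps, and it includes the boundary $p+a-1=0$. Our second result shows that one cannot go further.

\begin{theorem}\label{sharp}
Let $a\in[0,1]$, $p\ge0$ and $V(x)=3+x^2$. Let $f\ge0$ be continuous on $\R$, with $f(x)/V^{p+a-1}(x)\to\infty$ as $x\to+\infty$. There is a one-dimensional SDE with Lipschitz coefficients which satisfies $(\mathrm H_p)$ and $(\mathrm L_{a,p})$, whose invariant probability is unique and compactly supported, and for which the following holds. For some step sequence, Scheme \textup{(A)} with Gaussian $U_n$, $\bar X_0=0$ and $\eta_n=\gamma_n$ satisfies:
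\begin{enumerate}
\item[\textup{(1)}] if $p+a-1\ge0$, then $\limsup_n\bar\nu_n(f)=\infty$ a.s.;
\item[\textup{(2)}] if $p+a-1<0$ and $f=1$, then a.s.\ $(\bar\nu_n)$ is not tight.
\end{enumerate}
\end{theorem}

\begin{remark}
Theorem~\ref{sharp} concerns the range of $(a,p)$ and the test functions. We do not claim that the growth control in $(\mathrm L_{a,p})$ is the weakest possible.
\end{remark}

Both examples below follow from Proposition~\ref{compare}(2) with $V(x)=3+|x|^2$.

\begin{example}
Let $dX_t=-X_t\,dt+dL_t$, where $L$ is any L\'evy process, and take $U_1$ Gaussian. An invariant probability $\nu$ exists if and only if $(\mathrm H_0)$ holds, and it is then unique \cite{SY}. Its L\'evy measure is $\int_0^\infty\pi(e^t\,\cdot)\,dt$, so it has a moment of order $2p>0$ if and only if $(\mathrm H_p)$ holds \cite[Theorem 25.3]{Sato}. Theorem~\ref{main} applies with $a=1$. Hence the procedure converges whenever $\nu$ exists, and it computes every finite moment of $\nu$.
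\end{example}

\begin{example}
Let $Z$ be symmetric and stable with index $\alpha_0\in(0,2)$. Let $\sigma=0$, $b(x)=-x(1+|x|^2)^{-\rho/2}$ and $\|\kappa\|^2\le CV^\epsilon$, with $\rho,\epsilon\ge0$. Take $a=1-\rho/2$ and $p$ slightly smaller than $\alpha_0/2$. Theorem~\ref{main} applies if $\rho<\alpha_0$ and $\epsilon<1-\rho/\alpha_0$, and it covers the moments of order less than $\alpha_0-\rho$. For arbitrary steps, Example~1 of \cite{P} requires $2\rho<\alpha_0$ and $\epsilon<1/2-\rho/\alpha_0$, and Theorem~2 there only covers orders less than $\alpha_0/2-\rho$.
\end{example}

\section{Almost sure tightness and uniform integrability}\label{s3}
We first prove a strong law which involves neither the SDE nor the Markov property. We then check its assumptions for $W(\bar X_n)$.

\subsection{A strong law under a drift condition}
Let $\mathcal Q$ be the set of functions $\tau:(0,\infty)\to(0,\infty)$ such that
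\[
\tau(w)\le\tau(\lambda w)\le\lambda\tau(w)\qquad(w>0,\ \lambda\ge1).
\]
It contains the positive constants. It is stable under multiplication by positive constants, composition, maxima, and infima that remain positive.

Fix $g\in\mathcal Q$ with $g(1)=1$, so that $1\le g(w)\le w$ for $w\ge1$. Let $(W_n)_{n\ge0}$ take values in $[1,\infty)$ and be adapted to a filtration $(\mathcal F_n)$. Write $\E_n$ and $\PP_n$ for conditioning on $\mathcal F_n$, and
\[
g_n=g(W_n),\qquad\Delta_n=W_n-W_{n-1},\qquad D_n=\min(\Delta_n^2/W_{n-1},\,W_{n-1}).
\]
We assume a drift condition and a tail condition, with constants independent of $n\ge1$.
\begin{enumerate}
\item[(D)] For some $\alpha,\beta,\varepsilon>0$ and $R_0\ge1$,
\[
\E_{n-1}[\Delta_n+\varepsilon D_n]\le\gamma_n\bigl(\beta\one_{W_{n-1}\le R_0}-\alpha g_{n-1}\bigr).
\]
\item[(T)] For some $K\ge1$ and some finite measure $m$ on $(0,\infty)$ with $\int u\,m(du)<\infty$, the conditional law of $W_n$ satisfies, for all $\lambda\ge KW_{n-1}$,
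\[
\PP_{n-1}(W_n>\lambda)\le\gamma_n\,m\{u:g_{n-1}u>\lambda\}+m\{u:\gamma_ng_{n-1}u>\lambda\}.
\]
\end{enumerate}
The two terms in (T) will come from $\bar Z_n$ and $U_n$ respectively.

\begin{prop}\label{slln}
Let $(\gamma_n)$ be nonincreasing in $(0,1]$, with $\Gamma_n\to\infty$. Under \textup{(D)} and \textup{(T)},
\[
\lim_{R\to\infty}\limsup_{N\to\infty}\frac1{\Gamma_N}\sum_{n=1}^N\gamma_ng_{n-1}\one_{W_{n-1}>R}=0\qquad\text{a.s.}
\]
\end{prop}

Set $\omega(Q)=\int_{u>Q}u\,m(du)$. Fix $M\ge K$ with $\omega(M)\le\alpha/8$, and then $\delta\in(0,1/2]$ with $\delta M^2\le\varepsilon/2$. We call a positive function $\varphi$ on $(0,\infty)$ \emph{flat} if
\[
\varphi(v)\le\varphi(w)\max(v/w,w/v)^\delta\qquad(v,w>0).
\]
Its primitive $\Phi(w)=\int_0^w\varphi$ then satisfies $\frac12w\varphi(w)\le\Phi(w)\le2w\varphi(w)$.

\begin{lemma}\label{onestep}
Let $\varphi$ be flat and bounded. Set $w=W_{n-1}$ and $J_n(\varphi)=\E_{n-1}[\Phi(W_n)\one_{W_n>Mw}]$. Then
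\begin{align}
\E_{n-1}\Phi(W_n)-\Phi(w)&\le\gamma_n\varphi(w)\bigl(\beta\one_{w\le R_0}-\alpha g(w)\bigr)-\frac\varepsilon2\varphi(w)\E_{n-1}D_n+J_n(\varphi),\label{os1}\\
J_n(\varphi)&\le2\gamma_ng(w)\int_{u>M}u\,\bigl[\varphi(g(w)u)+\varphi(\gamma_ng(w)u)\bigr]\,m(du).\label{os2}
\end{align}
\end{lemma}

\begin{proof}
For every $t>0$, flatness gives
\[
\Phi(tw)-\Phi(w)-(t-1)w\varphi(w)\le w\varphi(w)\int_1^t(v^\delta-1)\,dv\le\delta w\varphi(w)(t-1)^2 .
\]
For the last inequality, use $v^\delta-1\le\delta(v-1)$ if $t\ge1$. If $t<1$, use $1-v^\delta\le\delta\log(1/v)$ and $1-t+t\log t\le(1-t)^2$.

On $\{W_n\le Mw\}$ we have $\Delta_n^2/w\le M^2D_n$, and on the complement $\Delta_n\ge0$. Hence
\[
\Phi(W_n)-\Phi(w)\le\varphi(w)\bigl(\Delta_n+\tfrac\varepsilon2D_n\bigr)+\Phi(W_n)\one_{W_n>Mw},
\]
and \eqref{os1} follows from (D).

The function $F=\Phi\one_{(Mw,\infty)}$ is nondecreasing and left-continuous. Integrating (T) against $dF(\lambda)$ gives
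\[
J_n(\varphi)\le\int\bigl[\gamma_nF(g(w)u)+F(\gamma_ng(w)u)\bigr]\,m(du).
\]
Both terms vanish for $u\le M$, because $g(w)\le w$ and $\gamma_n\le1$. We conclude with $\Phi(v)\le2v\varphi(v)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{slln}]
By conditioning on the events $\{W_0\le j\}$, we may suppose $W_0$ bounded. Then each $W_n$ is integrable, by (D).

\smallskip\textbf{Step 1. A family of convergent series.} Let $\chi(t)=\min(t,1/t)^\delta$. For $\tau\in\mathcal Q$ define
\[
\varphi_n^\tau(w)=\frac1{\Gamma_n}\chi\Bigl(\frac{\tau(w)}{\Gamma_n}\Bigr),\qquad
S_N(\tau)=\sum_{n=1}^N\gamma_n\E[g_{n-1}\varphi_n^\tau(W_{n-1})],\qquad S_N=\sup_{\tau\in\mathcal Q}S_N(\tau).
\]
Each $\varphi_n^\tau$ is flat and bounded by $1/\Gamma_n$, so $S_N<\infty$. For $t>0$, the function $s\mapsto\chi(t/s)/s$ is decreasing and has integral $2/\delta$ on $(0,\infty)$. Therefore $\varphi_n^\tau$ and its primitive $\Phi_n^\tau$ decrease with $n$, and
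\begin{equation}\label{source}
\sum_n\gamma_n\sup_{1\le w\le R_0}\varphi_n^\tau(w)\le R_0^\delta\sum_n\gamma_n\varphi_n^\tau(1)\le2R_0^\delta/\delta .
\end{equation}

Fix $\tau\in\mathcal Q$ and $u>0$. The two functions
\[
\tau'(w)=\tau(g(w)u),\qquad\tau''(w)=\inf_{k\ge1}\max\bigl\{\Gamma_k,\ \tau(\gamma_kg(w)u)\bigr\}
\]
belong to $\mathcal Q$. Put $t_k=\tau(\gamma_kg(w)u)$, which is nonincreasing in $k$. For any $n$, the maximum above is at least $\Gamma_n$ if $k\ge n$, and at least $t_n$ if $k\le n$. So
\[
\min(\Gamma_n,t_n)\le\tau''(w)\le\max(\Gamma_n,t_n),
\]
and consequently $\chi(t_n/\Gamma_n)\le\chi(\tau''(w)/\Gamma_n)$. We have shown that, for all $n$ and $w$,
\[
\varphi_n^\tau(g(w)u)=\varphi_n^{\tau'}(w),\qquad\varphi_n^\tau(\gamma_ng(w)u)\le\varphi_n^{\tau''}(w).
\]
By \eqref{os2}, this implies
\begin{equation}\label{feedback}
\sum_{n=1}^N\E J_n(\varphi_n^\tau)\le4\omega(M)S_N\le\frac\alpha2S_N .
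\end{equation}

Now apply \eqref{os1} to $\varphi_n^\tau$, take expectations and sum over $n\le N$. Since $\Phi_n^\tau$ decreases with $n$, the sum of the left-hand sides is at least $-\E\Phi_1^\tau(W_0)\ge-\E W_0/\gamma_1$. With \eqref{source} and \eqref{feedback} we get
\[
\alpha S_N(\tau)+\frac\varepsilon2\sum_{n=1}^N\E[\varphi_n^\tau(W_{n-1})D_n]\le\frac{\E W_0}{\gamma_1}+\frac{2\beta R_0^\delta}\delta+\frac\alpha2S_N .
\]
Taking the supremum over $\tau$ shows that $(S_N)$ is bounded. From now on we take $\tau(w)=w$ and drop it from the notation. We have proved that
\begin{equation}\label{series}
\sum_{n\ge1}\E\bigl[\gamma_ng_{n-1}\varphi_n(W_{n-1})+\varphi_n(W_{n-1})D_n+J_n(\varphi_n)\bigr]<\infty .
\end{equation}

\textbf{Step 2. $W_n/\Gamma_n\to0$ a.s.} By \eqref{os1}, \eqref{source} and \eqref{series}, $\Phi_n(W_n)$ is a nonnegative supermartingale up to a perturbation that is summable in $L^1$. It therefore has a finite limit a.s. Since $\Phi_n(W_n)=\int_0^{W_n/\Gamma_n}\chi$ and $\int_0^\infty\chi=\infty$, so does $W_n/\Gamma_n$. Where this limit is positive, $g_{n-1}\chi(W_{n-1}/\Gamma_n)$ stays away from $0$, because $g_{n-1}\ge1$ and $\Gamma_{n-1}/\Gamma_n\to1$. As $\sum\gamma_n/\Gamma_n=\infty$, this event is negligible by \eqref{series}.

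\smallskip\textbf{Step 3. Truncation.} Let $\Psi\ge0$ be nondecreasing and $1$-Lipschitz, and let $\xi_n=\Psi(W_n)-\Psi(W_{n-1})$. We claim that
\begin{equation}\label{liminf}
\liminf_{N\to\infty}\frac1{\Gamma_N}\sum_{n=1}^N\E_{n-1}\xi_n\ge0\qquad\text{a.s.}
\end{equation}
Set $\xi_n'=(\xi_n\wedge\Gamma_n)\one_{W_{n-1}\le\Gamma_n}$. If $W_n\le MW_{n-1}$, then
\[
(\xi_n'/\Gamma_n)^2\le M^2D_nW_{n-1}\Gamma_n^{-2}\one_{W_{n-1}\le\Gamma_n}\le M^2\varphi_n(W_{n-1})D_n .
\]
If $W_n>MW_{n-1}$, then $0\le\xi_n'\le W_n\wedge\Gamma_n$, and $(\xi_n'/\Gamma_n)^2\le W_n\varphi_n(W_n)\le2\Phi_n(W_n)$. Thus $\sum\E(\xi_n'/\Gamma_n)^2<\infty$ by \eqref{series}. The martingale convergence theorem and Kronecker's lemma give
\[
\frac1{\Gamma_N}\sum_{n=1}^N(\xi_n'-\E_{n-1}\xi_n')\to0\qquad\text{a.s.}
\]
By Step 2, $\xi_n'=\xi_n$ and $\E_{n-1}\xi_n'\le\E_{n-1}\xi_n$ for all large $n$. Since $\sum_{n\le N}\xi_n\ge-\Psi(W_0)$, \eqref{liminf} follows.

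\smallskip\textbf{Step 4. Conclusion.} For $R>0$ consider the flat function $\psi_R(w)=\min(1,(w/R)^\delta)$, and set
\[
\Lambda(R)=\limsup_{N\to\infty}\frac1{\Gamma_N}\sum_{n=1}^N\gamma_ng_{n-1}\psi_R(W_{n-1}).
\]
The function $\Lambda$ is nonincreasing. It is bounded by $\beta/\alpha$, by (D) and by \eqref{liminf} with $\Psi(w)=w$.

Let $Q>M$. For $u\le Q$ and $w\ge1$, both $\psi_R(g(w)u)$ and $\psi_R(\gamma_ng(w)u)$ are at most $\psi_{R/Q}(w)$. So \eqref{os2} gives
\[
J_n(\psi_R)\le\gamma_ng_{n-1}\bigl(\tfrac\alpha2\psi_{R/Q}(W_{n-1})+4\omega(Q)\bigr).
\]
Apply \eqref{os1} and \eqref{liminf} to the primitive of $\psi_R$. Almost surely, for all integers $R\ge1$ and $Q>M$,
\[
\alpha\Lambda(R)\le\beta(R_0/R)^\delta+\tfrac\alpha2\Lambda(R/Q)+4\omega(Q)\beta/\alpha .
\]
Letting $R\to\infty$ and then $Q\to\infty$ yields $\Lambda(\infty)=0$. This suffices, since $\one_{w>R}\le\psi_R(w)$.
\end{proof}

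\subsection{Uniform consistency of the noise}
In the rest of this section and in Section~\ref{s4}, the assumptions of Theorem~\ref{main} are in force. Set
\[
v_n=(\gamma_n,\sqrt{\gamma_n}\,U_n)\in\R^{1+l},\qquad E(v,y)=1+|v|^{2(p\vee1)}+\ell_p(|y|).
\]
Clearly $\E|v_n|^2=O(\gamma_n)$. From (Z1), applied to $|y|^2/(1+|y|^2)$, and from (Z2),
\begin{equation}\label{zmom}
\E\bigl[(|\bar Z_n|^2\wedge1)+\ell_p(|\bar Z_n|)\one_{|\bar Z_n|>1}\bigr]=O(\gamma_n).
\end{equation}
Given $c\in(0,1]$, let $\Omega_n=\{|v_n|\le c\}$. For large $n$ we have $1+|v_n|^{2(p\vee1)}\le C\gamma_n|U_n|^{2(p\vee1)}$ on the complement of $\Omega_n$. By dominated convergence and independence,
\begin{equation}\label{rare}
\E\bigl[E(v_n,\bar Z_n)\one_{|v_n|>c}\bigr]=o(\gamma_n).
\end{equation}

A family of functions $f(v,y)$ on $\{|v|\le c\}\times\R^l$ is called \emph{admissible} if, with a common constant $C$:
\begin{enumerate}
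\item[(a)] on $\{|v|,|y|\le c\}$, $f$ is $\mathcal C^2$ and $|\nabla_yf(0,0)|+\|D^2f\|\le C$;
\item[(b)] the family is equicontinuous on compact sets;
\item[(c)] $|f(v,y)|\le C(1+\ell_p(|y|))$.
\end{enumerate}

\begin{lemma}\label{consist}
Uniformly over an admissible family,
\[
\gamma_n^{-1}\E\bigl[(f(v_n,\bar Z_n)-f(v_n,0))\one_{\Omega_n}\bigr]\longrightarrow\LL f(0,\cdot).
\]
\end{lemma}

\begin{proof}
The claim holds for the functions $y_i\theta(y)$, by (Z1) and independence. Subtracting a combination of them with bounded coefficients, we may suppose $\nabla_yf(0,0)=0$. Let $F(v,y)=f(v,y)-f(v,0)$. Then $\LL f(0,\cdot)=\int F(0,y)\pi(dy)$, and $|F(v,y)|\le C(|v|+|y|)|y|$ for $|y|\le c$. For $\epsilon<c/2$ we split $F$ according to
\[
1=\theta(y/\epsilon)+[\theta(\epsilon y)-\theta(y/\epsilon)]+[1-\theta(\epsilon y)].
\]
For the first part, use the Cauchy--Schwarz inequality and (Z1) with $|y|^2\theta(y/\epsilon)$. Its contribution to either side is asymptotically at most $C(\int_{|y|\le2\epsilon}|y|^2\pi(dy))^{1/2}$. By (c), (Z2) and $(\mathrm H_p)$, the contribution of the third part to either side also tends to $0$ with $\epsilon$, uniformly in $f$ and in large $n$.

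The second part is supported in a compact annulus. There, by (b), $F(v,\cdot)\to F(0,\cdot)$ uniformly as $v\to0$. Since $v_n$ is independent of $\bar Z_n$ and tends to $0$ in probability, \eqref{zmom} allows us to replace $v_n$ by $0$. By (Z1), $\gamma_n^{-1}\PP(\bar Z_n\in\cdot)$ converges vaguely to $\pi$ on $\R^l\setminus\{0\}$. By Ascoli's theorem, the resulting convergence is uniform over the family.
\end{proof}

\subsection{A recursive stability relation}
Fix $x\in\R^d$. Functions written without argument are evaluated at $x$, and no constant depends on $x$. Let $h=V^{a-1}\le1$ and $\zeta=\|\kappa\|/\sqrt V$, so that $G=hV^p$. The growth control gives
\begin{equation}\label{zeta}
\zeta^2\le Ch,\qquad\text{and}\qquad\zeta\le Ch\ \text{ if }p\le1/2 .
\end{equation}
For $v=(t,u)\in\R^{1+l}$ and $y\in\R^l$, put $z_1=tb+\sigma u$, $z_2=\kappa y$ and $s_i=|z_i|/\sqrt V$. Then $s_1\le C\sqrt h\,|v|$ and $s_2\le\zeta|y|$. Define three functions of $(v,y)$:
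\[
\Delta_x=W(x+z_1+z_2)-W(x),\qquad L_x=\langle\nabla W,z_1+\iota z_2\rangle,\qquad f_x=(\Delta_x-L_x)/G .
\]
The jump term of $AW(x)$ is then
\begin{equation}\label{jumpterm}
\LL[W(x+\kappa\,\cdot)]=G\,\LL f_x(0,\cdot)+\iota\langle\nabla W,\kappa\E Z_1\rangle .
\end{equation}
For real $\xi$ let $D(\xi)=\min(\xi^2/W,W)$. Note that $D(\xi)\le|\xi|$ and $D(\xi+\xi')\le2D(\xi)+2D(\xi')$.

Choose $c_0>0$ such that $V(x+z)/V(x)\in[1/2,2]$ whenever $|z|\le c_0\sqrt V$. Since $A^{(r)}W$ is nondecreasing in $r$, we may suppose $r\le c_0$. Then choose $c\in(0,1]$ such that $|v|,|y|\le c$ implies $|z_1|+|z_2|\le rV^{a/2}/2$, and hence $s_1+s_2\le c_0/2$.

\begin{lemma}\label{fx}
Under $(\mathrm H_p)$ and the growth control:
\begin{enumerate}
\item[\textup{(i)}] the family $(f_x)_{x\in\R^d}$ is admissible, and $f_x\le CE$ for all $(v,y)$;
\item[\textup{(ii)}] $|L_x|\le C(W+GE)$ and $D(L_x)\le CGE$;
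\item[\textup{(iii)}] if \eqref{negl} holds, then $\LL f_x(0,\cdot)\to0$ as $|x|\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{zeta}, $|\nabla f_x(0,0)|\le C(1-\iota)\zeta/h\le C$. Wherever $s_1+s_2\le c_0$,
\[
\|D^2f_x\|\le CV^{p-1}(|b|^2+\|\sigma\|^2+\|\kappa\|^2)/G\le C .
\]
This proves (a).

If $a<1$ or $p=0$, then $\zeta\to0$ at infinity. On a given compact subset of $\{|v|\le c\}\times\R^l$, the preceding bounds then control $\nabla f_x$ for large $|x|$, and continuity controls it for bounded $x$. If $a=1$ and $p>0$, then $f_x+1$ is the $2p$-th power of the uniformly Lipschitz function $\sqrt{V(x+z_1+z_2)/V(x)}$, minus a linear form with bounded coefficients. This proves (b).

It remains to bound $f_x$. For $p>0$, let $\mathcal R(z)=W(x+z)-W(x)-\langle\nabla W,z\rangle$. Let $\Theta(s)=s^2$ for $s\le1$ and $\Theta(s)=s^{2p\vee1}$ for $s>1$. Then
\[
|\mathcal R(z)|\le CV^p\,\Theta(|z|/\sqrt V).
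\]
This follows from Taylor's formula if $|z|\le c_0\sqrt V$, and from bounding the three terms separately otherwise. Moreover $\Theta(s_1)\le s_1^2+s_1^{2(p\vee1)}\le ChE$.

\emph{Case $p>1/2$.} Here $Gf_x=\mathcal R(z_1+z_2)$. We have $\Theta(s_1+s_2)\le C\Theta(s_1)+C\Theta(s_2)$ and $\Theta(s_2)\le s_2^{2(p\wedge1)}+s_2^{2p}\le ChE$. So $|f_x|\le CE$.

\emph{Case $0<p\le1/2$.} Now $W$ is H\"older of order $2p$. Hence $|Gf_x-\mathcal R(z_1)|\le C|z_2|^{2p}\le CG|y|^{2p}$, and again $|f_x|\le CE$.

\emph{Case $p=0$.} Here $a=1$, $G=1$, $|L_x|\le C|v|$ and $\Delta_x\le2\log(1+Cs_1+Cs_2)\le CE$. For the lower bound in (c), let $|v|\le c$. If $s_2\le c_0/2$, then $|\Delta_x|\le\log2$. Otherwise $V^{(1-a')/2}\le C|y|$, and $\Delta_x\ge-\log V\ge-C(1+\ell_0(|y|))$.

\smallskip(ii) We have $|L_x|\le CV^p(s_1+\iota s_2)$, with $V^ps_1^2\le CGE$ and $\iota V^ps_2^{2(p\wedge1)}\le CGE$. It suffices to use $s\le1+s^\rho$ and $s^2\wedge1\le s^\rho$, which are valid for $\rho\in[1,2]$.

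\smallskip(iii) Under \eqref{negl}, the bounds in \eqref{zeta} become $o(h)$. Thus $\nabla f_x(0,0)\to0$ and, by Taylor's formula, $f_x(0,y)\to0$ for each $y$. Properties (a) and (c) allow us to apply dominated convergence.
\end{proof}

\begin{prop}\label{stab}
For all large $n$, the sequence $W_n=W(\bar X_n)$ satisfies \textup{(D)} and \textup{(T)}, with $g(w)=w^{(p+a-1)/p}$ if $p>0$ and $g=1$ if $p=0$.
\end{prop}

\begin{proof}
Note that $g\in\mathcal Q$ and $g(W)=G$. Given $\bar X_{n-1}=x$, the increment of $W_n$ is $\Delta_x(v_n,\bar Z_n)$. Below, $\Delta_x$, $L_x$, $f_x$ and $E$ are evaluated at $(v_n,\bar Z_n)$ unless stated otherwise, and all $o(\cdot)$ are uniform in $x$.

\emph{Proof of} (D). Since $|\nabla W|\le CGV^{1/2-a}$, (Z3) gives
\[
\E L_x=\gamma_n\langle\nabla W,b+\iota\kappa\E Z_1\rangle+o(\gamma_n)G .
\]
On $\Omega_n$, Taylor's formula gives
\[
Gf_x(v_n,0)\le\frac{\gamma_n}2\sup_{|z|\le rV^{a/2}}D^2W(x+z)(\sigma U_n)^{\otimes2}+CG\gamma_n^{3/2}(1+|U_n|).
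\]
The supremum is at most $CG|U_n|^2$ in absolute value, so its expectation off $\Omega_n$ is $o(1)G$. Together with Lemmas~\ref{consist} and~\ref{fx} and with \eqref{jumpterm}, this yields
\begin{equation}\label{mainpart}
\E L_x+G\,\E[f_x\one_{\Omega_n}]\le\gamma_nA^{(r)}W(x)+o(\gamma_n)G .
\end{equation}

If $|v_n|,|\bar Z_n|\le c$, then $D(\Delta_x)\le CV^p(s_1+s_2)^2\le CG(|v_n|^2+|\bar Z_n|^2)$. In all cases, by Lemma~\ref{fx}(ii),
\begin{equation}\label{Dbound}
D(\Delta_x)\le2G|f_x|+CGE .
\end{equation}
By (c) and \eqref{zmom}, it follows that $\E[D(\Delta_x)\one_{\Omega_n}]\le C\gamma_nG$.

Off $\Omega_n$, for $\varepsilon\le1/2$, \eqref{Dbound} gives $Gf_x+\varepsilon D(\Delta_x)\le2G(f_x)_++CGE\le CGE$. By \eqref{rare}, this part contributes at most $o(\gamma_n)G$. Adding these estimates to \eqref{mainpart}, we obtain
\[
\E[\Delta_x+\varepsilon D(\Delta_x)]\le\gamma_n\bigl(A^{(r)}W(x)+(C\varepsilon+o(1))G\bigr).
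\]
The function $A^{(r)}W$ is locally bounded, by \eqref{jumpterm} and Lemma~\ref{fx}(i). It is at most $-\alpha G$ outside a compact set. So (D) holds, with $\alpha/2$ in place of $\alpha$, for small $\varepsilon$ and large $n$.

\emph{Proof of} (T). Let $\gamma_n\le1$. By Lemma~\ref{fx} and $G\le W$, there is a constant $K\ge1$ such that
\[
W+\Delta_x\le\tfrac K3\bigl(W+\gamma_nG|U_n|^{2(p\vee1)}+G\ell_p(|\bar Z_n|)\bigr).
\]
If the left-hand side exceeds $\lambda\ge KW$, then $K\gamma_nG|U_n|^{2(p\vee1)}>\lambda$ or $KG\ell_p(|\bar Z_n|)>\lambda$. Since $\lambda/(KG)\ge1\ge\ell_p(1)$, (Z2) applies to the second event. We take for $m$ the sum of the law of $K|U_1|^{2(p\vee1)}$, restricted to $(0,\infty)$, and of the image of $\pi^*$ under $K\ell_p$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}(1)}
Let $\bar\mu_n$ be the empirical measure with weights $\eta_k=\gamma_k$. Discarding finitely many steps does not change its asymptotic behavior. Propositions~\ref{slln} and~\ref{stab} therefore give
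\[
\lim_{R\to\infty}\limsup_n\bar\mu_n(G\one_{|x|>R})=0\qquad\text{a.s.}
\]
For general weights, set $\varrho_k=\eta_k/\gamma_k$. Summation by parts gives
\[
H_n\bar\nu_n=\varrho_n\Gamma_n\bar\mu_n+\sum_{k<n}(\varrho_k-\varrho_{k+1})\Gamma_k\bar\mu_k .
\]
The coefficients add up to $H_n$. By \eqref{weights}, their absolute values add up to $O(H_n)$. Since $H_n\to\infty$, for every real function $F$,
\begin{equation}\label{transfer}
\limsup_n|\bar\nu_n(F)|\le C\limsup_n|\bar\mu_n(F)| .
\end{equation}
This gives the limit in Theorem~\ref{main}(1). Tightness follows because $G\ge1$.\qed

\section{Identification of the weak limits}\label{s4}
As in \cite{LP1,P}, we show that the weak limits annihilate $A\phi$ for $\phi$ in the space $\mathcal C^2_K$ of compactly supported $\mathcal C^2$ functions. We avoid \eqref{extra} by using a version of the Echeverr\'\i a--Weiss theorem in which $A\phi$ need not vanish at infinity. Let
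\[
\mathcal A_n\phi(x)=\gamma_n^{-1}\E\bigl[\phi\bigl(x+\gamma_nb(x)+\sqrt{\gamma_n}\,\sigma(x)U_n+\kappa(x)\bar Z_n\bigr)-\phi(x)\bigr].
\]

\begin{lemma}\label{gen}
For $\phi\in\mathcal C^2_K$, $\mathcal A_n\phi\to A\phi$ locally uniformly, and $\sup_n\|\mathcal A_n\phi\|_\infty<\infty$. In particular $A\phi$ is bounded and continuous.
\end{lemma}

\begin{proof}
For $x$ in a compact set, the functions
\[
f(v,y)=\phi(x+z_1+z_2)-\phi(x)-\langle\nabla\phi(x),z_1\rangle
\]
form an admissible family, and $|f|\le CE$. Since $D^2\phi$ is bounded and uniformly continuous, $\gamma_n^{-1}\E f(v_n,0)\to\frac12\Tr(\sigma^*D^2\phi\,\sigma)(x)$ uniformly. The first claim now follows from Lemma~\ref{consist} and \eqref{rare}.

For large $|x|$, the point $x+z_1+z_2$ can lie in the support of $\phi$ only if $|z_1+z_2|\ge|x|/2$. By linear growth, $|v|+|y|$ then exceeds a fixed positive constant. For $(v_n,\bar Z_n)$ this has probability $O(\gamma_n)$, which proves the uniform bound.
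\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\textup{(2)}]
Let $\phi\in\mathcal C^2_K$. The sequence $\phi(\bar X_n)-\sum_{k\le n}\gamma_k\mathcal A_k\phi(\bar X_{k-1})$ is a martingale. The conditional variance of its $k$-th increment is at most
\[
\gamma_k\bigl(\mathcal A_k(\phi^2)-2\phi\,\mathcal A_k\phi\bigr)(\bar X_{k-1})\le C\gamma_k .
\]
As $\sum\gamma_k/\Gamma_k^2<\infty$ and $\phi$ is bounded, $\Gamma_n^{-1}\sum_{k\le n}\gamma_k\mathcal A_k\phi(\bar X_{k-1})\to0$ a.s. Lemma~\ref{gen} and the tightness of $(\bar\mu_n)$ then give $\bar\mu_n(A\phi)\to0$. By \eqref{transfer}, $\bar\nu_n(A\phi)\to0$ a.s.

The $\mathcal C^2$ functions supported in a given ball form a separable space. On this space $\|A\phi\|_\infty\le C\|\phi\|_{\mathcal C^2}$, by the linear growth argument of Lemma~\ref{gen}. Hence, outside a single null set, every weak limit $\nu$ satisfies $\nu(A\phi)=0$ for all $\phi$ in $\mathcal D=\mathcal C^2_K+\R$.

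We use the following case of a theorem of Kurtz and Stockbridge \cite[Theorem 1.7]{KS}; see also \cite{BK}.
\begin{quote}
Let $\mathcal D\subset\mathcal C_b(\R^d)$ be an algebra which contains $1$ and separates points. Let $A:\mathcal D\to\mathcal C_b(\R^d)$ be linear and dissipative, with $A1=0$ and with a separable graph. Suppose that $A$ is a pointwise limit of generators of pure jump Markov processes with bounded rates. If a probability $\nu$ satisfies $\nu(A\phi)=0$ for all $\phi\in\mathcal D$, then the martingale problem for $A$ has a stationary solution with marginal law $\nu$.
\end{quote}
Our operator is dissipative by the maximum principle, and it is the limit of the jump generators $\mathcal A_n$. So the theorem applies. By linear growth, $A[\theta(\cdot/R)]\to0$ boundedly and pointwise as $R\to\infty$. The stationary solution therefore has a c\`adl\`ag version in $\R^d$ \cite[Corollary 4.3.7 and Theorem 4.3.8]{EK}. A c\`adl\`ag solution of this martingale problem is a weak solution of \eqref{sde} \cite{K}. Thus $\nu$ is invariant.

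If the invariant probability is unique, then $(\bar\nu_n)$ converges weakly to it. The remaining assertions follow from the uniform integrability in part (1).
\end{proof}

\section{Verification of the assumptions}\label{s5}

\subsection{Proof of Proposition~\ref{schemes}}
In the three schemes $\bar Z_n$ has the law of $Z^n_{S_n}$, where $S_n\le\gamma_n$ is a stopping time and $\PP(S_n=\gamma_n)\to1$. For Scheme (A) we take $u_n=0$. Write $Z^n=Y^n+N$, where $N$ is the sum of the jumps larger than $1$, and suppose $\gamma_n\le1$.

Each coordinate of the martingale $Y^n$ satisfies $\E\cosh Y_t^{n,i}\le e^{Ct}$. Doob's inequality gives
\[
\PP\Bigl(\sup_{s\le\gamma_n}|Y_s^{n,i}|>t\Bigr)\le\frac{C\gamma_n}{\cosh t-1}\qquad(t>0).
\]
Let $\tilde\pi$ be the image of $\one_{|y|>1}\pi(dy)$ under the norm. On $(0,\infty)$, the law of $\sum_{s\le\gamma_n}|\Delta N_s|$ is dominated by $\gamma_n\sum_{k\ge1}\tilde\pi^{*k}/k!$. This measure integrates $\ell_p$, because $\ell_p(t_1+\dots+t_k)\le k^{2p}\sum_i\ell_p(t_i)$. These two bounds give (Z2). They also show that $\sup_{s\le\gamma_n}|Z^n_s|\to0$ in probability.

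Let $f\in\mathcal C_b^2$. By Dynkin's formula,
\[
\E f(Z^n_{S_n})-f(0)=\E\int_0^{S_n}\LL[f(Z_s^n+\cdot)]\,ds+O\Bigl(\gamma_n\int_{|y|\le u_n}|y|^2\pi(dy)\Bigr).
\]
The function $z\mapsto\LL[f(z+\cdot)]$ is bounded and continuous, so (Z1) follows.

Finally, if $p>1/2$, optional stopping gives $\E\bar Z_n=\E S_n\,\E Z_1$. We have $\E S_n=\gamma_n$ for (A) and (B), and $\E S_n=\gamma_n+o(\gamma_n)$ for (C). This gives (Z3) in the stated cases. The shift in the proviso is $o(\gamma_n)$, so it preserves (Z1) and (Z2).\qed

\subsection{Proof of Proposition~\ref{compare}}
(1) For $r\le c_0$ we have $0\le A^{(r)}W-AW\le CV^{p-1}\|\sigma\|^2$, which is $o(G)$ in the first case. In the second case $\|D^3W\|\le CV^{p-1-a/2}$, so the difference is at most $CrG$, and we take $r$ small.

\smallskip(2) By \eqref{jumpterm} and Lemma~\ref{fx}(iii), $A^{(r)}W=\langle\nabla W,b+\iota\kappa\E Z_1\rangle+o(G)$.

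\smallskip(3) We recall the assumptions of \cite{P}. There $a,p>0$ and $q\in[0,1]$, and $(\mathrm H^2_q)$ means $\int_{|y|\le1}|y|^{2q}\pi(dy)<\infty$. The growth conditions are $|b|^2\le CV^a$ and
\[
\|\sigma\|^2+\|\kappa\|^{2(p\vee q)}\le CG\ \text{ if }p<1,\qquad\|\sigma\|^2+\|\kappa\|^2\le CV^a\ \text{ if }p\ge1 .
\]
They imply ours, since $G\ge1$. The mean-reversion condition is $\langle\nabla V,\tilde b\rangle+\phi_{p,q}\le\beta-\alpha V^a$. Here $\tilde b$ is $b+\kappa\E Z_1$ if $p>1/2$, is $b-\kappa\int_{|y|\le1}y\,\pi(dy)$ if $p,q\le1/2$, and is $b$ otherwise. The function $\phi_{p,q}$ is recalled below, with $m_j=\int|y|^j\pi(dy)$. It suffices to show that, for $r\le c_0$ and $|x|\to\infty$,
\begin{equation}\label{cmp}
A^{(r)}W\le pV^{p-1}\bigl(\langle\nabla V,\tilde b\rangle+\phi_{p,q}\bigr)+(Cr+o(1))G .
\end{equation}
When $p<1$, the Brownian term is $O(V^{p-1}G)=o(G)$.

\emph{Case $p<q$.} Then $\phi_{p,q}=0$, and $\|\kappa\|^{2p}\le CG^{p/q}=o(G)$, which is \eqref{negl}. If $p\le1/2$, we also have $|\nabla W|\,\|\kappa\|\le C\zeta V^p=o(G)$. So \eqref{cmp} follows as in (2).

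\emph{Case $q\le p<1$.} Then $pV^{p-1}\phi_{p,q}=pc_pm_{2p}\|\kappa\|^{2p}$. The constant $pc_p$ is the H\"older constant of order $2p$ of $W$ if $p\le1/2$, and that of order $2p-1$ of $\nabla W$ if $p>1/2$. Accordingly $W(x+z)-W(x)$, or $\mathcal R(z)$, is at most $pc_p|z|^{2p}$. Integrating with $z=\kappa y$ gives \eqref{cmp}.

\emph{Case $p\ge1$.} Then
\[
\phi_{p,q}=d_p\lambda_p\bigl(\Tr(\sigma\sigma^*)+m_2\|\kappa\|^2+\one_{p>1}e_pm_{2p}\|\kappa\|^{2p}V^{1-p}\bigr),
\]
where $d_p\ge1$, $\lambda_p\ge0$ and $e_p$ are such that
\[
\tfrac12D^2W\le p\lambda_pV^{p-1}I,\qquad V^{p-1}(x+z)\le d_p\bigl(V^{p-1}(x)+\one_{p>1}e_p|z|^{2p-2}\bigr).
\]
The Brownian term of $A^{(r)}W$ is thus at most $p\lambda_p(1+Cr)V^{p-1}\Tr(\sigma\sigma^*)$. By Taylor's formula, $\mathcal R(z)\le pd_p\lambda_p(V^{p-1}|z|^2+\one_{p>1}e_p|z|^{2p})$. Integrating again gives \eqref{cmp}.\qed

\section{Optimality}\label{s6}

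\subsection{Proof of Theorem~\ref{sharp}}
We place the jumps in a region that the SDE eventually leaves and that the scheme keeps visiting. Let
\[
b(x)=-x(1\vee|x|)^{2a-2},\qquad\sigma(x)=(1-|x|)_+,\qquad\kappa(x)=(1-|x-3|)_+ .
\]
Choose $y_k\uparrow\infty$, with $y_1\ge16$, such that $f\ge8^kG$ on $[\sqrt{y_k},\infty)$. Set
\[
\pi=\sum_{k\ge1}\frac{2^{-k}}{\ell_p(y_k)}\,\delta_{2y_k}.
\]
Then $(\mathrm H_p)$ holds. So does $(\mathrm L_{a,p})$, because $\sigma$ and $\kappa$ have compact support and $W'b/G$ has a negative limit at infinity.

A solution of \eqref{sde} cannot leave $[-1,1]$. Indeed, it does not jump from $(-2,2)$, and it follows $\dot x=b(x)$ where $1<|x|<2$. It reaches $[-1,1]$ a.s., since each crossing of $[2,4]$ is free of jumps with probability bounded from below. Two solutions in $[-1,1]$ driven by the same noise satisfy $\E|X_t-X_t'|^2\le e^{-t}\E|X_0-X_0'|^2$, by It\^o's formula. Hence there is a unique invariant probability, and it is carried by $[-1,1]$.

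\smallskip\textbf{Step 1. Constant step.} Consider the scheme with a constant step $\gamma\le1/2$ and any starting point. We show that, for every $R\ge4$,
\begin{equation}\label{ratio}
\limsup_{n\to\infty}\frac{\sum_{i<n}f(\bar X_i)}{1+\sum_{i<n}\one_{|\bar X_i|\le R}}=\infty\qquad\text{a.s.}
\end{equation}
The positive constants $c,C,N$ below may depend on $\gamma$ and $R$, but not on $k$. Outside $[-4,4]$ the chain moves deterministically toward $0$, so it visits $[-R,R]$ infinitely often.

Start from a point of $[-R,R]$. In the absence of jumps, the chain enters $[-1,1]$ within a bounded number of steps. If the next Gaussian variable is at most $\sqrt\gamma/2$ in absolute value, the chain then moves to a point where $\sigma\ge\gamma/2$. From there it moves to $[5/2,7/2]$, where $\kappa\ge1/2$, with probability bounded from below. A jump of size $2y_k$ at the following step takes it above $y_k$. Thus the chain exceeds $y_k$ within $N$ steps with probability at least $c2^{-k}/\ell_p(y_k)$.

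Make such a trial at every $(N+1)$-th visit to $[-R,R]$. The first $\lceil4^k\ell_p(y_k)\rceil$ trials all fail with probability at most $\exp(-c2^k)$. By the Borel--Cantelli lemma, a.s.\ for all large $k$ the chain exceeds $y_k$ after at most $C4^k\ell_p(y_k)$ visits to $[-R,R]$.

It then goes down deterministically until it passes $\sqrt{y_k}$, which exceeds $R$ for large $k$. A step from $x$ ends in $[x/2,x]$ and lowers $W$ by at most $CG(x)$. The sum of $f$ over the points of this descent above $\sqrt{y_k}$ is therefore at least
\[
c\,8^k\bigl(W(y_k)-W(\sqrt{y_k})\bigr)\ge c'\,8^k\ell_p(y_k)
\]
for large $k$. At the end of the descent the ratio in \eqref{ratio} is at least a constant times $2^k$. This proves \eqref{ratio}.

\smallskip\textbf{Step 2. Decreasing step.} We set $\gamma_n=1/(j+1)$ for $N_{j-1}<n\le N_j$, with $N_0=0$ and $N_j$ chosen recursively. Suppose that the step $1/(j+1)$ is used forever after time $N_{j-1}$. By \eqref{ratio}, there is a.s.\ some $n>N_{j-1}$ such that
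\begin{equation}\label{bad}
\bar\nu_n(f)>j\,\bar\nu_n([-j,j]).
\end{equation}
Choose $N_j$ so that this happens for some $n\le N_j$ with probability at least $1-2^{-j}$. The steps obtained in this way are nonincreasing, tend to $0$ and have infinite sum.

Almost surely, for all large $j$, \eqref{bad} holds for some $n>N_{j-1}$. Hence a.s.\ either $(\bar\nu_n)$ is not tight, or $\limsup_n\bar\nu_n(f)=\infty$. If $p+a-1\ge0$, the first alternative is excluded by Theorem~\ref{main}. If $f=1$, the second is impossible.\qed

\subsection{The centering condition}\label{s62}
Condition (Z3) cannot be dropped. Take $d=l=1$, $\sigma=0$, $\kappa=1$, $\pi=\delta_2$,
\[
b(x)=-2-x(1+x^2)^{-3/4},\qquad\eta_n=\gamma_n=n^{-1/5}.
\]
With $a=1/4$ and $p=2$, both $(\mathrm L_{a,p})$ and $(\mathrm S_{a,p,q})$ hold, and $p/2+a-1>0$. Also $\pi(|y|>u_n)\gamma_n\to0$.

In Scheme (C) without shift, $\bar Z_n$ equals $2$ with probability $1-e^{-\gamma_n}$, and $0$ otherwise. So $\E\bar Z_n\le2\gamma_n-\frac23\gamma_n^2$. Let $M_n=\sum_{k\le n}(\bar Z_k-\E\bar Z_k)$. Since $\sum\gamma_k/k<\infty$, we have $M_n=o(\sqrt n)$ a.s. Hence, for some $Q$, the event $\{M_n\le Q\sqrt n\text{ for all }n\}$ has positive probability. It does not depend on $\bar X_0$.

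On this event, suppose that $\bar X_{k-1}\le-k^{3/5}/2$ for all $k\le n$. Then
\[
\bar X_n\le\bar X_0+\sum_{k\le n}\gamma_k|\bar X_{k-1}|^{-1/2}-\frac23\sum_{k\le n}\gamma_k^2+M_n\le\bar X_0+(Q+3)\sqrt n-\frac23n^{3/5}.
\]
If $\bar X_0$ is negative enough, the last expression is at most $-(n+1)^{3/5}/2$ for all $n$. By induction, $\bar X_n\to-\infty$ with positive probability, and $(\bar\nu_n)$ is then not tight. So the statement on Scheme (C) in \cite[Theorem 2(3)]{P} needs a proviso such as that of Proposition~\ref{schemes}.

\end{document}
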